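\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Uniform affine restriction estimates]{Uniform affine restriction estimates for convex hypersurfaces of translation and of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B10, 52A20}
\keywords{Fourier restriction, affine surface measure, decoupling}

\begin{abstract}
We prove the endpoint Stein--Tomas inequality with affine surface measure for the graph of $\phi_1(\xi_1)+\dots+\phi_d(\xi_d)$, where $d\ge2$ and the $\phi_i$ are arbitrary convex functions. The constant depends only on $d$. The same holds when some of the summands are arbitrary radial convex functions of several variables. We also obtain estimates on the scaling line beyond the Stein--Tomas exponent. This answers the question of Carbery and Ziesler for all convex hypersurfaces of translation and of revolution, in every dimension.
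\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be a convex function on $\R^d$, $d\ge2$, and let $D^2\phi$ be its Hessian, which exists almost everywhere. The affine surface measure of its graph and the associated extension operator are
\[
d\sigma=\varrho\,d\xi,\quad \varrho=(\det D^2\phi)^{\frac1{d+2}},\qquad
Ef(x,t)=\int e^{2\pi i(x\cdot\xi+t\phi(\xi))}f(\xi)\,d\sigma(\xi).
\]
The estimate
\begin{equation}\label{ext}
\|Ef\|_{L^q(\R^{d+1})}\le C\|f\|_{L^p(\sigma)}
\end{equation}
is affine invariant exactly when
\begin{equation}\label{scal}
q=\tfrac{d+2}{d}\,p'.
\end{equation}
For the paraboloid, the case $p=2$ is the Stein--Tomas--Strichartz inequality. Carbery and Ziesler \cite{CZ} asked whether this case holds for every convex $\phi$, with $C$ depending only on $d$. They observed that it would imply the affine isoperimetric inequality, up to a constant. They also showed that the Fourier decay behind the classical proof can fail for flat hypersurfaces.

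For plane curves the answer is positive, by Sj\"olin \cite{Sj}. In $\R^3$, surfaces of revolution were studied under regularity or growth conditions on the profile in \cite{O1,AS,CKZ1,Sh}, and homogeneous polynomials in \cite{CKZ2}. Li \cite{Li} proved the inequality for smooth surfaces in $\R^3$ with an $\eps$-loss. In higher dimensions, Oberlin \cite{O2} obtained uniform estimates at $q=4$ under a multiplicity hypothesis. Stovall \cite{St} treated polynomial hypersurfaces of revolution with nonnegative coefficients, with constants depending on the degree.

We say that $\phi$ is \emph{split} if $\R^d=\R^{d_1}\times\dots\times\R^{d_m}$ and
\[
\phi(\xi)=\phi_1(\xi^1)+\dots+\phi_m(\xi^m),
\]
where each $\phi_i$ is convex, and is radial if $d_i\ge2$. The cases $m=d$ and $m=1$ give the convex hypersurfaces of translation and of revolution. The summands may be infinitely flat or have corners, and their curvatures may oscillate at all scales.

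\begin{thm}\label{main}
For every $d\ge2$ there is $q_d<\frac{2(d+2)}d$ such that \eqref{ext} holds for all split convex $\phi$ whenever $q>q_d$ and \eqref{scal} is satisfied. The constant depends only on $d$ and $q$. In particular,
\[
\|Ef\|_{L^{2(d+2)/d}(\R^{d+1})}\le C_d\|f\|_{L^2(\sigma)}.
\]
\end{thm}

\begin{rem}
By exhaustion, the theorem extends to summands defined on intervals or balls. We do not settle the question for general convex $\phi$. The split structure is used only in Lemma \ref{cells}, which cuts the graph into flat pieces having bounded overlap both in frequency and in gradient. Our $q_d$ is only slightly below $2(d+2)/d$.
\end{rem}

\noindent\textit{Method.} To estimate $\{|Ef|>\eta\}$, we cut the graph into flat cells whose size is dictated by $\eta$. A Bessel inequality on each cell, together with a count of pairs as in the bush argument \cite{B91}, bounds the $L^2$ mass of the relevant wave packets. It replaces Fourier decay. We then apply a decoupling inequality for arbitrary convex sets, with a weight as in refined decoupling \cite{GIOW}. A similar pairing of incidence bounds with refined decoupling appears in \cite{WW}.

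We need decoupling in $\R^n$ at some exponent above $2n/(n-1)$. For smooth positively curved hypersurfaces, the exponent $2n/(n-1)$ is due to Bourgain \cite{B13} and the sharp one to Bourgain and Demeter \cite{BD}. Roy \cite{Roy} proved the sharp result for convex curves. Our proof combines the Bourgain--Guth method \cite{BG}, multilinear restriction \cite{BCT,G}, the iteration of \cite{PS}, and the high--low method \cite{GMW}.

Section 2 contains preliminaries, and Section 3 the decoupling estimates. In Section 4 we construct the cells. We prove Theorem \ref{main} in Section 5 and give an application in Section 6.\\

\noindent\textit{Notations.} We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if also $B\lesssim A$. The spectrum of a function is the support of its Fourier transform. A symmetric convex set $T$ has gauge $\|\cdot\|_T$ and polar $T^\circ$. We put $\omega_T=|T|^{-1}(1+\|\cdot\|_T)^{-C}$ with $C$ large, and write $\omega_r$ when $T$ is the ball of radius $r$. Up to constants, $\omega_T$ may be taken to have spectrum in $cT^\circ$. We use two standard facts.
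\begin{itemize}
\item If the spectrum of $F$ lies in a translate of $CT^\circ$, then $|F|^2\lesssim|F|^2*\omega_T$.
\item If the spectra of the $F_j$, thickened by $cT^\circ$, have bounded overlap, then $|\sum F_j|^2*\omega_T\lesssim\sum|F_j|^2*\omega_T$ (local orthogonality).
\end{itemize}

\section{Preliminaries}

\subsection{Macbeath regions}
Let $\Omega\subset\R^n$ be open and convex and contain no line. For $z\in\Omega$ let $M_z=(\Omega-z)\cap(z-\Omega)$, see \cite{Mac}. By convexity, $z'\in z+tM_z$ with $t<1$ implies
\[
(1-t)M_z\subset M_{z'}\subset(1+t)M_z.
\]
Let $d_\Omega$ be the path metric of the norms $\|\cdot\|_{M_z}$. Over a bounded distance, $M_z$ changes by a bounded factor, and so does any positive concave function on $\Omega$. Two points at bounded distance are joined by a segment of bounded length. Linear projections do not increase the metric.

For each $z\in\Omega$ there is $N\in CM_z^\circ$ with
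\begin{equation}\label{expose}
N\cdot(y-z)\ge\|y-z\|_{M_z}-C,\qquad y\in\Omega.
\end{equation}
Indeed, let $P=\{N:N\cdot(y-z)\ge-1\text{ on }\Omega\}$. Then $M_z^\circ\subset P-P$, so by John's theorem $P$ contains a set $N_0+cM_z^\circ$. Take $N=N_0/c$.

A \emph{block family} is a finite family of subsets $\tau\subset\Omega$ of bounded $d_\Omega$-diameter such that each unit ball meets boundedly many of them. We put $M_\tau=M_z$ for some $z\in\tau$, and $T_\tau=M_\tau^\circ$. The bounds in this definition affect only constants, since we can split the family and subdivide blocks by smooth partitions of unity.

\subsection{A covering lemma}
The following is the ball-growing argument of \cite{AP}; compare \cite{T}.

\begin{lem}\label{cover}
Let $X$ be a set of $N\ge2$ points in a metric space, and let $r_0,\dots,r_J>0$ satisfy $r_{j+1}\ge10r_j$. Then $X$ splits into $O(JN^{1/J}\log N)$ subsets with the following property. For some $j<J$, the subset is a union of clusters of diameter at most $2r_j$ at mutual distance at least $r_{j+1}/2$.
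\end{lem}

\begin{proof}
Pick a point $x$. For some $j<J$, the ball $B(x,r_{j+1})$ contains at most $N^{1/J}$ times as many points as $B(x,r_j)$. Make the latter a cluster, set aside the rest of the former, and continue with the remaining points. One such round puts a fraction at least $N^{-1/J}$ of the points into clusters, which we sort by $j$. Repeat with the points set aside.
\end{proof}

\section{Decoupling estimates for convex sets}

In this section $q=2+2\theta$, $F_\tau$ has spectrum in the block $\tau$, and $F=\sum F_\tau$. We consider
\begin{equation}\label{dec}
\int|F|^q\Big(\sum_\tau\Phi_\tau\Big)^{-\theta}\lesssim_\eps R^\eps\sum_\tau\int|F_\tau|^q\Phi_\tau^{-\theta}
\end{equation}
for positive weights satisfying $\Phi_\tau(x)\lesssim\Phi_\tau(y)(1+\|x-y\|_{T_\tau})^C$. With the constant weights $\Phi_\tau=\|F_\tau\|_q^2$, this is the $\ell^2$ decoupling inequality.

\begin{prop}\label{bounded}
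There are numbers $2=\theta_1\ge\theta_2\ge\cdots$, with $\theta_n>\frac1{n-1}$ for $n\ge2$, such that the following holds. If $\Omega\subset\R^n$ is bounded, $|M_\tau|\ge|\Omega|/R$ for all $\tau$, and $0<\theta\le\theta_n$, then \eqref{dec} holds.
\end{prop}

\begin{prop}\label{unbounded}
Let $\Omega\subset\R^n$ be of any size, and let $0<\theta\le\min(\theta_n,1)$. If $B(0,1)\subset M_\tau\subset B(0,R)$ for all $\tau$, then \eqref{dec} holds.
\end{prop}

We prove Proposition \ref{bounded} by induction on $n$. For $n=1$ there are only $O(\log R)$ blocks. Let $n\ge2$.

\subsection{Layers}
Let $\Omega$ be an epigraph, and put $\Omega_h=\Omega-he_n$. A \emph{layer of depth $L$} is a block family at height $\sim1/L$ above $\partial\Omega$ whose union has bounded diameter in $\Omega_1$. We normalize by an affine map so that the regions of $\Omega_1$ at these points are comparable to the unit ball. There are then $O(L^n)$ blocks.

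For $1/L\le h\le1$, the blocks can be grouped into blocks of $\Omega_h$, which we call blocks of \emph{level} $h$. For finitely many levels the groupings can be nested. The blocks of level $h'$ inside one of level $h$ form a layer of depth $h/h'$. By convexity, if $\tau'\subset\tau$ are such blocks,
\begin{equation}\label{nest}
c(h'/h)M_\tau\subset M_{\tau'}\subset CM_\tau.
\end{equation}

Write $\eta=(\eta',\eta_n)$. For $\tau$ of level $h$, let $B_\tau$ be the projection of $M_\tau$ to $\R^{n-1}$. Let $N_\tau=(-v_\tau,1)$ be a supporting normal of $\Omega$ below a point of $\tau$. Then
\begin{equation}\label{supp}
N_\tau\cdot(y-z)\ge-Ch\quad(y\in\Omega_h,\ z\in\tau),
\end{equation}
and $\|\eta\|_{M_\tau}\sim\|\eta'\|_{B_\tau}+|N_\tau\cdot\eta|/h$. Any two choices of $v_\tau$ differ by an element of $ChB_\tau^\circ$. Using the supporting normals below two points of the original layer that lie in $\tau$, we see that their difference $\eta$ satisfies
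\begin{equation}\label{chord}
|N_\tau\cdot\eta|\lesssim h\|\eta'\|_{B_\tau}+1/L.
\end{equation}

Let $\lambda(\theta)\ge0$ be the infimum of the $\lambda$ for which
\[
\|F\|_q^q\lesssim L^\lambda\Big(\sum\|F_\tau\|_q^2\Big)^{q/2}
\]
holds for all layers of depth $L$.

We first show that $\lambda(\theta)=0$ implies \eqref{dec} in Proposition \ref{bounded}. Assume $B(0,1)\subset\Omega\subset B(0,n)$. Near a boundary point $z_0$, the set $\Omega$ coincides with the epigraph $\Omega-\R_+z_0$. So the family splits into $O(\log R)$ layers of depth $L\lesssim R$. Let $K=L^\eps$. At a cost $K^C$ we may assume that each $\Phi_\tau$ is essentially constant on translates of $KT_\tau$.

Now descend through the levels $K^{-j}$, giving each block the sum of the weights of the blocks inside it. In one normalized step the weights are essentially constant on balls of radius $K$. On each such ball we apply decoupling for a layer of depth $K$, and then H\"older's inequality. There are $1/\eps$ steps, and \eqref{dec} follows.

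\subsection{Tangent families}

\begin{lem}\label{onestep}
Consider a normalized layer of depth $K$ and a unit vector $e$. Suppose that for each block there is $N$ with $|N|\sim1$, $|N\cdot e|\lesssim1/K$, and $N\cdot(y-z)\ge-C/K$ for $y\in\Omega$ and $z$ in the block. Then $\ell^2$ decoupling holds for $\theta\le\theta_{n-1}$, with constant $O(K^\eps)$.
\end{lem}

\begin{proof}
Intersect $\Omega$ with a large ball and project along $e$. Group the blocks according to blocks of the projected set. By the induction hypothesis and Fubini's theorem, we may decouple into these groups.

Take $z$ and $N$ from one block of a group. The function $(N-(N\cdot e)e)\cdot(y-z)+C'/K$ is positive on the projected set, so it is $O(1/K)$ on the whole group. Thus the group lies within $O(1/K)$ of a hyperplane. Cut it smoothly into $O(1)$ slabs of width $c/K$, and project each slab orthogonally onto its middle hyperplane. Every $M_\tau$ contains a ball of radius $\gtrsim1/K$, so points move by a bounded $d_\Omega$-distance. We obtain a block family in a hyperplane section of $\Omega$, and apply the induction hypothesis again.
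\end{proof}

A family of blocks of level $h$ is \emph{tangent} if there is $\eta$, $\eta'\ne0$, such that $|N_\tau\cdot\eta|\le Ch\|\eta'\|_{B_\tau}$ for all its members.

\begin{lem}\label{tangent}
A tangent family satisfies $\ell^2$ decoupling for $\theta\le\theta_{n-1}$, with constant $O(L^\eps)$.
\end{lem}

\begin{proof}
Let $K=L^\eps$. Sort the blocks by the dyadic size of $\|\eta'\|_{B_\tau}$, and then into $O(K)$ classes by the value of $N_\tau\cdot\eta$. In each class, after changing $\eta_n$, we have $|N_\tau\cdot\eta|\lesssim h\|\eta\|_{M_\tau}/K$. By \eqref{nest}, the right side does not decrease, up to a constant, when $\tau$ and $h$ are replaced by a larger block and its level. In view of \eqref{supp}, Lemma \ref{onestep} applies at each of the $O(1/\eps)$ steps of ratio $K$ between the levels $1$ and $h$.
\end{proof}

\subsection{Proof of Proposition \ref{bounded}}
Suppose $\lambda=\lambda(\theta)>0$. Localize an almost extremal function to a large ball, and pigeonhole its wave packets in the usual way. We obtain a sequence $L\to\infty$, layers with $N$ blocks $\nu$, and numbers $Z$ such that
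\[
|F_\nu|^2\lesssim1/N,\qquad\|F_\nu\|_2^2\lesssim Z/N,\qquad\|F\|_q^q=L^{\lambda+o(1)}Z.
\]
Put $h=L^{-1/2}$. We may assume that there are $N_1$ blocks $\tau$ of level $h$, each containing $\sim N/N_1$ of the $\nu$. Along a subsequence, there are $b>0$ and a set $\mathcal A$ on which $|F|^2=L^{b+o(1)}$, with
\[
|\mathcal A|=L^{-a-b+o(1)}Z,\qquad a=\theta b-\lambda.
\]
Testing the other exponents on $F$ gives $\lambda(\theta')\ge\lambda+b(\theta'-\theta)$ for all $\theta'>0$. Hence $\lambda(\cdot)$ is convex and nondecreasing.

Put $\theta_*=\frac1{n-1}$ and $\theta^*=\theta_{n-1}>\theta_*$. It suffices to reach a contradiction when $\theta>\theta_*$ is close to $\theta_*$ and $\lambda(\cdot)$ is differentiable at $\theta$. Below, $\gamma,\kappa>0$ are arbitrarily small.

\subsubsection{Pruning}
Let $U_\tau=N_1L^{-b/2}|F_\tau|^2*\omega_{T_\tau}$ and $Z_1=L^{-(a+b)/2}Z$. Decoupling $F_\tau$ into the $F_\nu$ gives
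\[
\int U_\tau^{1+\theta'}\le L^{\frac12(\lambda(\theta')-\lambda-b(\theta'-\theta))+o(1)}Z_1.
\]
Let $Y_\tau=\{L^{-\gamma}\le U_\tau\le L^\gamma\}$. Taking $\theta'$ slightly above and slightly below $\theta$, and using differentiability, we get $\int_{Y_\tau^c}U_\tau^{1+\theta}\le L^{-c(\gamma)}Z_1$.

Let $F^\flat_\tau=\chi_\tau F_\tau$, where $\chi_\tau$ is the indicator of $Y_\tau+L^\gamma T_\tau$ convolved with a nonnegative Schwartz function of integral one and spectrum in $cM_\tau$. Then $|F_\tau^\flat|\le|F_\tau|$ and
\begin{equation}\label{prune}
|F^\flat_\tau|^2\lesssim L^{b/2+C\gamma}/N_1,\qquad\|F^\flat_\tau\|_2^2\lesssim L^{-a/2+C\gamma}Z/N_1.
\end{equation}
Decoupling into the blocks $\tau$ shows that $\|F-\sum F^\flat_\tau\|_q\le L^{-c(\gamma)}\|F\|_q$, with a smaller $c(\gamma)>0$.

\subsubsection{Removing large tangent families}
Let $\delta=L^{-c_0b}$. Remove tangent families with at least $\delta N_1$ members, one after another, for as long as possible. Let $G$ be the sum of the removed $F_\tau^\flat$. By Lemma \ref{tangent}, \eqref{prune} and the triangle inequality,
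\[
\int|G|^{2+2\theta^*}\lesssim\delta^{-1-\theta^*}L^{(\theta^*b-a)/2+C\gamma}Z.
\]
We have $\theta^*b-a>(\theta^*-\theta)b$. So if $c_0=c_0(n)$ is small, then $|G|\le|F|/4$ on most of $\mathcal A$. From now on $\tau$ runs over the remaining blocks. Their sum $F'=\sum F^\flat_\tau$ satisfies $|F'|\ge|F|/2$ on most of $\mathcal A$. Put $g^\flat=\sum|F^\flat_\tau|^2$.

\subsubsection{The multilinear estimate}
We claim that
\begin{equation}\label{multi}
L^{\theta_*b-a}Z\lesssim L^{C\kappa}\int(g^\flat)^{1+\theta_*}.
\end{equation}
Let $K=L^\kappa$. Sort the $\tau$ into $K^{O(1)}$ classes, according to the block of level $1/K$ containing $\tau$ and to $N_\tau$ up to precision $K^{-3n}$. On a ball $Q$ of radius $K$, call a class significant if its sum has $L^q(Q)$ norm at least $K^{-C}\|F'\|_{L^q(Q)}$.

Consider the balls for which all significant normals lie within $1/K$ of a hyperplane. On them Lemma \ref{onestep} applies to the first step of the decoupling. So they contribute at most $L^{(1-\kappa)\lambda+o(1)}Z$ to $\int|F'|^q$, and they cover only a small part of $\mathcal A$.

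On each other ball there are $n$ significant classes whose normals have determinant $\gtrsim K^{-n}$. Fix such an $n$-tuple, with sums $F_1,\dots,F_n$. Make a linear change of variables, of distortion $K^{O(1)}$, that takes the normals to the coordinate vectors. Put $u_{j,r}=|F_j|^2*\omega_r$. Since $\theta>\theta_*$,
\[
\int_Q|F'|^{2+2\theta_*}\lesssim K^C\int_Q\prod_ju_{j,1}^{\theta_*}.
\]
By \eqref{supp}, the spectrum of $|F_j|^2$ lies in $\{|\eta_j|\lesssim|\eta|/K+K^Ch\}$. Hence, for $r\le K^{-C}/h$, the function $u_{j,r}$ is dominated by its weighted average over segments of length $Kr$ in the $j$th direction. The Loomis--Whitney inequality on cubes of side $Kr$ gives
\[
\int\prod_ju_{j,r}^{\theta_*}\lesssim\int\prod_ju_{j,Kr}^{\theta_*}.
\]
After $O(1/\kappa)$ steps, local orthogonality bounds each factor by $K^Cg^\flat*\omega_{1/h}$. As $n\theta_*=1+\theta_*$, Jensen's inequality gives \eqref{multi}.

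By \eqref{prune}, the integral in \eqref{multi} is $\lesssim L^{(\theta_*b-a)/2+C\gamma}Z$. Therefore
\begin{equation}\label{first}
a\ge\theta_*b,\qquad\lambda\le(\theta-\theta_*)b.
\end{equation}

\subsubsection{High and low frequencies}
Let $s=1+\theta_*\le2$. Split $|F_\tau|^2=l_\tau+k_\tau$ by a smooth frequency cutoff that equals one on $CL^{-1/2}M_\tau$. By \eqref{nest} and local orthogonality of the $F_\nu$, the low part satisfies $|l_\tau|\lesssim1/N_1$.

By \eqref{chord}, $k_\tau$ has spectrum in the cone $\{|N_\tau\cdot\eta|\lesssim h\|\eta'\|_{B_\tau}\}$. Let $P_\tau$ be a smooth homogeneous multiplier that equals one on this cone and is supported in a slightly larger one. After a linear change of variables it is a fixed Mikhlin multiplier. So the $P_\tau$ are uniformly bounded on $L^t$ for $1<t<\infty$. Their supports overlap at most $\delta N_1$ times, since the large tangent families have been removed. Interpolating between Plancherel's theorem and the triangle inequality in $L^t$, with $1<t<s$, gives
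\[
\Big\|\sum k_\tau\Big\|_s^s\lesssim\delta^cN_1^s\max_\tau\|F_\tau\|_{2s}^{2s}\le\delta^cL^{\lambda(\theta_*)/2+o(1)}Z,
\]
where $c=c(n)>0$.

Since $g^\flat\le\sum|F_\tau|^2$, we have $(g^\flat)^s\lesssim g^\flat+|\sum k_\tau|^s$. Now \eqref{multi}, \eqref{prune} and \eqref{first} yield
\[
-(\theta-\theta_*)b<\theta_*b-a\le\max\Big(-\frac{\theta_*b}2,\ -cc_0b+\frac{(\theta-\theta_*)b}2\Big).
\]
This is false if $\theta-\theta_*$ is smaller than a constant depending on $n$. Proposition \ref{bounded} is proved.

\subsection{Exponential sums}
Call a finite set $X\subset\R^m$ \emph{$R$-exposed} if for each $\xi\in X$ there is $N_\xi$, $|N_\xi|\le1$, such that
\[
N_\xi\cdot(\zeta-\xi)\ge|\zeta-\xi|/R,\qquad\zeta\in X.
\]
The $N_\xi$ are $1/R$-separated, so $\#X\lesssim R^m$. For $X$ contained in a lattice, let $\Lambda(X)$ be the best constant in $\|\sum a_\xi e^{2\pi i\xi\cdot x}\|_q\le\Lambda(X)\|a\|_2$, with the normalized measure on the torus.

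We shall use the following freezing estimate. Suppose that $F_k$ has spectrum in $B(c_k,t)$, where $\{c_k\}$ is $R$-exposed and $CRt$-separated. Rounding the $c_k$ to $t\mathbb Z^m$ gives a $2R$-exposed set $X'$. Demodulate each $F_k$ by the rounded frequency and expand it in a Taylor series at $x$. This gives, for $Q=B(x,1/t)$,
\begin{equation}\label{freeze}
\Big(\frac1{|Q|}\int_Q\Big|\sum F_k\Big|^q\Big)^{2/q}\lesssim\Lambda(X')^2\sum|F_k|^2*\omega_{1/t}(x).
\end{equation}

\begin{lem}\label{expsum}
Let $\theta\le\min(\theta_n,1)$ and $m\le n$. If $X$ is an $R$-exposed subset of a lattice in $\R^m$, then $\Lambda(X)\lesssim_\eps R^\eps$.
\end{lem}

\begin{proof}
Suppose first that the diameter of $X$ is at most a fixed power of $R$ times its minimal distance $t$. Then the lemma follows from Proposition \ref{bounded}, applied to the $ct/R$-neighborhood of the convex hull of $X$. We call this the polynomial case.

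In general we induct on $m$, the case $m=1$ being trivial. For fixed $m$ we prove
\[
\Lambda(X)\le\Lambda_0:=C_*(NR)^\eps,\qquad N=\#X,
\]
by induction on $N$, for all $R$ at once. We may assume that $R$ is large and $N\ge R^{2\eps}$. Choose $\delta_3\gg\delta_2\gg\delta_1\gg1/J$, each small in terms of $\eps$ and the preceding ones, and put $B_i=R^{\delta_i}$, $A=3J+1$. Normalize $\|a\|_2=1$.

Let $t_i(\xi)$ be the least radius of a closed ball centered at $\xi$ that contains at least $B_i$ points of $X$. A subset of $X$ on which $t_i\le t$ is covered by $N/B_i$ balls of radius $2t$. Apply Lemma \ref{cover} to their centers. The subset splits into $R^{O(1/J)}$ \emph{clustered sets}. Each is a union of at most $N/B_i$ clusters of diameter at most $t'$ at mutual distance at least $R^2t'$, for some $t'\in[t,R^At]$.

Let $s$ be a median of $t_1$. Put
\[
X'=\{t_2<R^{-A}s\},\qquad X''=\{t_1>R^As\},\qquad X_0=X\setminus(X'\cup X'').
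\]

\emph{The set $X_0$.} It is a union of $O(\log R)$ sets on which $t_1\le t\le2t_2$ for a fixed $t$. Consider one of their clustered sets, with $i=1$, and let $F_k$ be the sums over its clusters.

At most $N/B_3$ clusters have more than $B_3$ points. Each of them is a union of $O(B_2)$ sets that are $t/4$-separated, and these fall under the polynomial case. By \eqref{freeze} and induction on $N$, such clusters contribute $\lesssim\Lambda_0B_3^{-\eps}B_2B_1$.

Among the other clusters, repeatedly remove a group with $\sum\|F_k\|_2^2\ge1/B_3$ whose members all have a common nonzero difference $\eta$. We remove at most $B_3$ groups. Each group splits into $O(B_3)$ sets with at most one point in each cluster. If $\xi_1-\xi_2=\eta$ in a cluster, then some convex combination of $N_{\xi_1}$ and $N_{\xi_2}$ is orthogonal to $\eta$. Hence each of these sets projects injectively along $\eta$ onto a $2R$-exposed subset of a lattice. By induction on $m$, the removed groups contribute $\lesssim B_3^2B_1$.

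For the remaining clusters, let $G=\sum|F_k|^2$. We have $|\widehat G(\eta)|\le1/B_3$ for $\eta\ne0$, and $\|\widehat G\|_1\le B_3$. So $\|G\|_{q/2}\le\|G\|_2\lesssim1$, and by \eqref{freeze} these clusters contribute $\lesssim\Lambda_0B_1^{-\eps}$. Altogether, $X_0$ contributes $O(R^{-c}\Lambda_0)$.

\emph{The sets $X'$ and $X''$.} Each has at most $N/2$ points. Let $F'$ and $F''$ be the corresponding sums. Split $X'$ into clustered sets with $i=2$, so that $t'\le s$. Split $X''$ into $O(B_1)$ sets that are $R^As$-separated. On each ball of radius $1/t'$, apply the Cauchy--Schwarz inequality and then \eqref{freeze} to both factors. Since $q\le4$, integration gives
\[
\|F'F''\|_{q/2}\lesssim R^{O(1/J)}B_2^{-\eps}B_1\Lambda_0^2\lesssim R^{-c}\Lambda_0^2.
\]
Consequently
\[
\|F'+F''\|_q^2\le\|F'\|_q^2+\|F''\|_q^2+2\|F'F''\|_{q/2}\le\big(2^{-2\eps}+O(R^{-c})\big)\Lambda_0^2.
\]
For large $R$ this closes the induction.
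\end{proof}

\subsection{Proof of Proposition \ref{unbounded}}
By \eqref{expose}, points of the blocks at mutual distance at least $CR$ form a $CR$-exposed set. In particular there are $R^{O(1)}$ blocks. By Lemma \ref{cover}, at a cost $R^\eps$, we may assume that they form clusters of diameter at most $t$ at mutual distance at least $R^2t$, where $CR\le t\le R^{C(\eps)}$.

The weights are essentially constant on balls of radius $1/t$. So \eqref{freeze}, Lemma \ref{expsum}, and the inequalities of H\"older and Jensen give \eqref{dec} with clusters in place of blocks. Finally, apply Proposition \ref{bounded} to each cluster, intersecting $\Omega$ with a ball of radius $Ct$.

\section{Estimates associated with the cells}

By mollification and Fatou's lemma, applied to the dual of \eqref{ext}, we may assume that the $\phi_i$ are smooth with positive definite Hessians.

\subsection{Construction of the cells}
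For each dyadic $h$ we partition each factor $\R^{d_i}$. To every piece we attach a symmetric convex set $B$, a slope $v$, and a type.

If $d_i=1$, put $g=\phi_i'$. The pieces are the maximal dyadic intervals $I$ with
\begin{equation}\label{adm}
|I|\osc_{3I}g\le h.
\end{equation}
The type is $\ell=|I|$. We take $B=[-\ell,\ell]$, and $v$ is the value of $g$ at the center of $I$.

If $\phi_i=\gamma(|\cdot|)$ and $d_i\ge2$, consider for dyadic $\rho,u$ the annulus where $|\xi|\in[\rho,2\rho)$ and $\gamma'(|\xi|)\in[u,2u)$. For each $\rho$, the annuli with $\rho u\le h$ together form one piece. Its type is $\rho$, and we take $B=B(0,\rho)$ and $v=0$.

When $\rho u>h$, put $g=\min(\max(\gamma',u),2u)$. Cut the annulus radially by the maximal dyadic intervals $I\subset[\rho,2\rho)$ that satisfy \eqref{adm} and have length $\ell\le\rho/8$. Cut it angularly into sectors of aperture $\delta\sim(h/\rho u)^{1/2}$, using cones over dyadic cubes in the faces of a cube. The type is $(\rho,u,\ell)$. The set $B$ is the box with radial side $\ell$ and tangential sides $\rho\delta$. The slope $v$ is the central direction times the value of $g$ at the center of $I$.

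A \emph{cell} $\tau$ of height $h$ is a product of pieces. Its type consists of $h$ and their types. Let $B_\tau$ and $v_\tau$ be the corresponding products, and put
\[
V_\tau=hB_\tau^\circ,\qquad P_\tau=\{(\eta,\eta_{d+1}):\eta\in B_\tau,\ |\eta_{d+1}-v_\tau\cdot\eta|\le h\},\qquad T_\tau=P_\tau^\circ.
\]

\begin{lem}\label{cells}
There is $c>0$ such that the following hold.
\begin{enumerate}
\item Each cell of height $h$ lies in one of height $2h$, its parent, and the two values of $|B_\tau|$ are comparable.
\item $\tau$ lies in a translate of $CB_\tau$, and $\nabla\phi(\tau)\subset v_\tau+CV_\tau$. For $K\ge1$, $\tau$ splits into $O(K^d)$ parts, each meeting every line in $O(1)$ intervals, on which $\nabla\phi$ stays in a translate of $V_\tau/K$.
\item For cells of one type, the sets $\nabla\phi(\tau)+2cV_\tau$ have bounded overlap.
\item For cells of one type, the graphs of $\phi$ over the $\tau$, thickened by $cP_\tau$, form a block family in some convex set, with $M_\tau$ comparable to $P_\tau$.
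\item For fixed $\tau_0$ and $R\ge2$, the cells with $R^{-1}P_{\tau_0}\subset P_\tau\subset RP_{\tau_0}$ have $O(\log^CR)$ types.
\end{enumerate}
\end{lem}

\begin{proof}
For (1)--(4) it is enough to treat one factor. If $I$ satisfies \eqref{adm} with $2h$, then its halves satisfy \eqref{adm}. In the radial case $h/u\lesssim\ell\lesssim\rho$, so $\ell\sim\rho$ and $\delta\sim1$ just before the annuli merge. This proves (1).

The same bounds give $\rho\delta^2\lesssim\ell$ and $u\delta^2\lesssim h/\ell$, and the inclusions in (2) follow. To obtain the parts, subdivide according to the value of $\phi_i'$ or $\gamma'$, and according to the angle.

By maximality, $\osc_{7I}g\ge h/(2\ell)$, except for the at most eight intervals with $\ell=\rho/8$. Since $g$ is monotone, $g(I)$ meets a given interval of length $Ch/\ell$ for only $O(1)$ intervals $I$ of length $\ell$. In the radial case, adding $2cV_\tau$ keeps the length of a gradient comparable to $u$, and changes its direction by $O(\delta)$. This proves (3).

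For (4) we choose a convex function $\phi_*$. If $d_i=1$, let $\phi_*=\phi_i$. For the type $(\rho,u,\ell)$, let $\phi_*$ be the radial function with derivative $g$. For the type $\rho$, let $\phi_*=h|\xi|^2/\rho^2$. After adding a constant, $\phi_*=\phi_i+O(h)$ on all pieces of the given type.

On such a piece, the second difference $\phi_*(\xi+\eta)+\phi_*(\xi-\eta)-2\phi_*(\xi)$ is $O(h)$ for $\eta\in cB$. It is a large multiple of $h$ when $\eta$ is outside a large multiple of $B$. In the direction of $I$, this follows from the two bounds on the oscillation of $g$ (or from linear growth if $\ell=\rho/8$). In the tangential directions it follows because the second difference is at least $u(|\xi+\eta|+|\xi-\eta|-2|\xi|)$. So the epigraph of $\phi_*-Ch$ has the required properties, since the boxes around the pieces have bounded overlap.

Finally, in (5) the height and the side lengths of $B_\tau$ are determined up to factors $R^C$. We also have $v_\tau-v_{\tau_0}\in CRV_{\tau_0}$, and likewise with $\tau$ and $\tau_0$ interchanged. In a factor of type $(\rho,u,\ell)$ we have $|v|\sim u$, and $V$ has diameter $O(u)$. So $u$, and then $\rho$, are also determined up to factors $R^C$.
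\end{proof}

\subsection{Two $L^2$ estimates}
Fix a cell $\tau$ of height $h$ and a dyadic number $w\ge h$. Put
\[
\beta=w|B_\tau|,\qquad H=w/h\ge1,\qquad\text{so that}\quad|T_\tau|\sim H/\beta.
\]
We assume that $\beta$ is small. We write $A\lessapprox B$ for $A\le C_\kappa\beta^{-C\kappa}B$, where $\kappa>0$ is arbitrarily small. The gradient map is injective with Jacobian $\varrho^{d+2}$. Hence, for measurable $V\subset\R^d$,
\begin{equation}\label{gauss}
\sigma\{\varrho\sim w,\ \nabla\phi\in V\}\lesssim w^{-d-1}|V|\sim\frac{|V|}{|V_\tau|}\,\frac1{\beta H^d}.
\end{equation}
With $c$ as in Lemma \ref{cells}, let
\[
\Gamma_\tau=\{(x,t):x+tv\in(1+ch|t|)B_\tau^\circ\text{ for some }v\in\nabla\phi(\tau)\}.
\]

\begin{lem}\label{bessel}
Let $S_\tau\subset\tau\cap\{\varrho\sim w\}$ and $|f|\le1_{S_\tau}$. Let $A\ge\beta^{C_0+1}$, where $C_0$ is fixed.
\begin{enumerate}
\item The set $\{|Ef|\ge A\}$ is covered by $O(\beta^{-C})$ translates of $T_\tau$.
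\item If $Z\subset\{|Ef|\ge A\}$ and no difference of two distinct points of $Z$ lies in $\Gamma_\tau$, then $A^2\#Z\lessapprox\beta\sigma(S_\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
Change variables so that $h=1$, $v_\tau=0$, and $B_\tau$ is comparable to the unit ball. Then
\[
Ef(z)=\beta\int_\tau\tilde f(\xi)e^{2\pi iz\cdot(\xi,\phi(\xi))}d\xi,\qquad\beta\|\tilde f\|_2^2\lesssim\sigma(S_\tau)\lesssim\beta.
\]
Let $Z$ be a set of $J\lesssim A^{-2}$ points at which $|Ef|\ge A$. Choose a unit vector $e$ with $|x\cdot e|\gtrsim J^{-2}|x|$ for all differences $z=(x,t)$ of these points. Let $\delta$ be a high power of $\beta$, and let $\mathcal E\subset\tau$ be the set where
\[
|x\cdot e+t\partial_e\phi|\le\delta|z|
\]
for some nonzero difference $z$. Each such condition confines $\partial_e\phi$ to an interval of length $O(J^2\delta)$. By \eqref{gauss}, $\sigma(S_\tau\cap\mathcal E)\lesssim J^4\delta/\beta$. So we may remove $\mathcal E$ from the support of $f$, with negligible effect on $Ef$.

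On lines parallel to $e$, the derivative of the phase is monotone and $\mathcal E$ consists of $O(J^2)$ intervals. By van der Corput's lemma, the exponentials of two points at distance $\beta^{-C}$ or more have inner product at most $1/J$ in $L^2(\tau\setminus\mathcal E)$. The same holds on each of the parts in Lemma \ref{cells}(2).

If all the distances in $Z$ are this large, the Gram matrix has norm $O(1)$, and so $JA^2\lesssim\beta\sigma(S_\tau)\lesssim\beta^2$. Thus $J<A^{-2}$, which proves (1).

For (2), passing to a subset if necessary, we may assume $\#Z\lesssim A^{-2}$. Let $K=\beta^{-\kappa}$. At a cost $K^C$ we replace $\tau$ by one of its parts. After a shear, $|\nabla\phi|\lesssim1/K$ on this part, and $|x-x'|\gtrsim1+|t-t'|$ for distinct points of $Z$.

By the preceding bound, it suffices to estimate the Gram matrix on a subset of $Z$ of diameter $D\le\beta^{-C}$. This subset lies on a Lipschitz graph $t=g(x)$ with $\osc g\lesssim D$. Let $G(z)=\int a(\xi)e^{2\pi iz\cdot(\xi,\phi(\xi))}d\xi$, with $a$ supported in the chosen part, and put
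\[
I(r)=\int(|G|^2*\omega_r)(x,g(x))\,dx.
\]
The sum of $|G|^2$ over our points is $\lesssim I(1)$. The temporal frequencies of $|G|^2*\omega_r$ are $O(1/(Kr))$, and $g$ varies by $O(Kr)$ on balls of radius $Kr$. Hence $I(r)\lesssim I(Kr)$. For $r\ge D$, Plancherel's theorem gives $I(r)\lesssim\|a\|_2^2$. Only $O(1/\kappa)$ steps are needed, so the Gram matrix has norm $\lessapprox1$. This proves (2).
\end{proof}

\begin{lem}\label{flux}
Let $K\ge1$. Suppose that $\varrho\sim w$ and $\nabla\phi\notin v_\tau+KV_\tau$ on the support of $f$. Then every translate $T$ of $T_\tau$ satisfies
\[
\int_T|Ef|^2\lesssim\frac HK\|f\|^2_{L^2(\sigma)}.
\]
\end{lem}

\begin{proof}
Normalize as above, so that $|\nabla\phi|\gtrsim K$ on the support. Split the support into $2d$ sets on which $\pm\partial_j\phi\gtrsim K$. On each of them, convexity allows us to use $\phi$ as a coordinate in place of $\xi_j$. Apply Plancherel's theorem on the hyperplanes $x_j=\text{const}$, and undo the normalization.
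\end{proof}

\section{Proof of Theorem \ref{main}}

Let $S$ be a bounded set at positive distance from the subspaces $\{\xi^i=0\}$. Multiplying $\phi$ by a constant, we may assume $\sigma(S)=1$. We shall find $q_d<2+4/d$ such that
\begin{equation}\label{goal}
|\{|Ef|>\eta\}|\lesssim\eta^{-q_d},\qquad|f|\le1_S,\quad0<\eta<1.
\end{equation}
By scaling and a limiting argument, this is the restricted weak type estimate at $q_d$ on the line \eqref{scal}. Real interpolation with the trivial $L^1$--$L^\infty$ bound then gives the theorem.

Fix $\theta=\min(\theta_{d+1},1)>1/d$, and fix $C_0\ge2$ with $C_0(\theta-\frac1d)\ge\theta+\frac1d$. Let $\eps>0$ be a small constant, to be chosen in terms of $d$, and let $\beta_0$ be a small dyadic number.

\subsection{Selection of cells}
For each dyadic $w$, consider the cells of height $h\le w$, and put
\[
S_\tau=S\cap\tau\cap\{w\le\varrho<2w\},\qquad\beta_\tau=w|B_\tau|.
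\]
Select the maximal cells with $\beta_\tau\le\beta_0$ and $\sigma(S_\tau)\ge\beta_\tau^{C_0}$. The sets $S_\tau$ are disjoint, and they cover almost all of $S$. Indeed, for fixed $w$ and small $h$, the uncovered part has measure at most $\sum\beta_\tau^{C_0}$, summed over the cells of height $h$ meeting $S$. This tends to zero with $h$.

Suppose that a selected cell has $\beta_\tau\sim\beta$ and $\sigma(S_\tau)\sim s$. By Lemma \ref{cells}(2) and \eqref{gauss},
\begin{equation}\label{basic}
\beta^{C_0}\lesssim s\lesssim\beta,\qquad1\le H\lesssim(s\beta)^{-1/d}.
\end{equation}
Looking at its parent, we see that $\beta\sim\beta_0$, or $s\lesssim\beta^{C_0}$, or $H=1$. By the choice of $C_0$, it follows that
\begin{equation}\label{alt}
\beta\sim\beta_0\qquad\text{or}\qquad s^\theta H\lesssim\beta^\theta.
\end{equation}

For dyadic $\beta\le\beta_0$, let $f_\beta$ be the restriction of $f$ to the selected $S_\tau$ with $\beta/2<\beta_\tau\le\beta$. There are $O(\beta^{-C_0})$ of them. Put $F_\tau=E(f1_{S_\tau})$. We estimate the set where $|Ef_\beta|>\beta_0^{1/2-2\eps}\beta^\eps$.

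\subsection{Separation of shapes}
By Lemma \ref{bessel}(1), we have $|F_\tau|<\beta^{C_0+1}$ outside $O(\beta^{-C})$ translates of $T_\tau$. By \eqref{basic}, $|T_\tau|\lesssim\beta^{-C}$.

Define the distance between two cells as the logarithm of the least $R$ for which $R^{-1}P_\tau\subset P_{\tau'}\subset RP_\tau$. Translates of $T_\tau$ and $T_{\tau'}$ then meet in measure $\lesssim\max(|T_\tau|,|T_{\tau'}|)/R$.

Apply Lemma \ref{cover} with $r_j=10^jC'\log(1/\beta)$ and $C'$ large. We obtain $\lessapprox1$ families of clusters. Outside a set of measure $O(\beta)$, at each point and in each family, all the clusters except one together contribute $O(\beta)$ to $Ef_\beta$. By Lemma \ref{cells}(5), each cluster splits into $\lessapprox1$ classes on which the type, $w$, and the dyadic size $s$ of $\sigma(S_\tau)$ are fixed.

Fix one class. Let $F=\sum F_\tau$ and $\sigma_0=\sum\sigma(S_\tau)$, and put
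\[
X=\{|F|>\Lambda\},\qquad\Lambda=\beta_0^{1/2-2\eps}\beta^{3\eps/2}.
\]
Note that $\Lambda^2\ge\beta^{1-\eps}$. The set $X$ has finite measure, and we may assume that this measure is positive. We take $\kappa$ much smaller than $\eps$.

\subsection{The mass of the relevant wave packets}
Tile $\R^{d+1}$ by translates $T$ of a box comparable to $T_\tau$, and let $T^*$ be the concentric dilate of $T$ by $\beta^{-\kappa}$. Write $1=\sum\psi_T$, where the $\psi_T$ are Schwartz functions adapted to the tiles, with spectra in $cP_\tau$.

The tiles with $\sup_{T^*}|F_\tau|<\beta^{C_0+1}$ contribute $O(\beta)$ to $F$. There remain $O(\beta^{-C})$ tiles. Those for which $|X\cap T^*|/|X|$ is below a high power of $\beta$ cover only a small part of $X$. By pigeonholing, there are numbers $A\lesssim s$ and $\alpha\ge\beta^C$, and a collection of $W$ tiles (each attached to its cell $\tau$), with
\[
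\sup_{T^*}|F_\tau|\sim A,\qquad|X\cap T^*|\sim\alpha|X|.
\]
Moreover, the sum $F^\flat$ of the corresponding $\psi_TF_\tau$ satisfies $|F^\flat|\gtrapprox\Lambda$ on a subset of $X$ of measure $\gtrapprox|X|$. Integrating over this subset gives
\begin{equation}\label{lower}
WA\alpha\gtrapprox\Lambda.
\end{equation}

We claim that
\begin{equation}\label{mass}
WA^2\lessapprox\beta\sigma_0.
\end{equation}
Choose $z_T\in T^*$ with $|F_\tau(z_T)|\gtrsim A$. Join two tiles of the same cell $\tau$ by an edge if $z_T-z_{T'}\in\Gamma_\tau$. By Lemma \ref{bessel}(2), every independent set in this graph has $\lessapprox\beta\sigma_0/A^2$ vertices. If $\mathcal N$ is the number of edges, Tur\'an's theorem gives
\[
W^2A^2\lessapprox\beta\sigma_0(W+\mathcal N).
\]

There are $\lessapprox W$ edges with $|t_T-t_{T'}|\le\beta^{-2\kappa}/h$. For any other edge, all $(x,t)\in T^*$ and $(x',t')\in T'^*$ satisfy
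\[
-\frac{x-x'}{t-t'}\in\nabla\phi(\tau)+2cV_\tau.
\]
By Lemma \ref{cells}(3), a given pair of points arises in this way from $\lessapprox1$ edges. Integrating over $X\times X$, we get $\mathcal N\lessapprox W+\alpha^{-2}$. By \eqref{lower},
\[
\beta\sigma_0\alpha^{-2}\lessapprox\beta^\eps W^2A^2,
\]
so this term can be absorbed. This proves \eqref{mass}.

\subsection{Decoupling}
Let $\Phi_\tau=A^2\sum_T(1+\|z-z_T^0\|_{T_\tau})^{-C_\kappa}$, where $T$ runs over the chosen tiles of $\tau$, $z_T^0$ is the center of $T$, and $C_\kappa$ is large. Put $\Phi=\sum\Phi_\tau$. The part $F_\tau^\flat$ of $F^\flat$ that belongs to $\tau$ satisfies $|F^\flat_\tau|^2\lesssim\Phi_\tau$.

The shapes $P_\tau$ in our class are comparable up to a fixed power of $\beta$. So Lemma \ref{cells}(4), Proposition \ref{unbounded} and \eqref{mass} give
\[
\int|F^\flat|^{2+2\theta}\Phi^{-\theta}\lessapprox\int\Phi\lesssim WA^2H/\beta\lessapprox H\sigma_0.
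\]
Since there are $O(1/s)$ cells, we have $W\alpha\lessapprox1/s$. Together with \eqref{mass} and $A\lesssim s$, this gives
\[
\int_X\Phi\lessapprox WA^2\alpha|X|\lessapprox\min(s,\alpha\beta)|X|.
\]
Applying H\"older's inequality to $\int_X|F^\flat|^2$, we conclude that
\begin{equation}\label{key}
|X|\lessapprox\Lambda^{-2-2\theta}\min(s,\alpha\beta)^\theta H\sigma_0.
\end{equation}

\subsection{Conclusion}
If the second alternative in \eqref{alt} holds, then \eqref{key} gives
\begin{equation}\label{small}
|X|\lessapprox\beta_0^{-1-\theta}\beta^{\theta-6\eps}\sigma_0.
\end{equation}
Now suppose that $\beta\sim\beta_0$. Put $c_1=1/(20d^2)$ and $c_2=c_1(\theta-1/d)$. We show that
\begin{equation}\label{gain}
|X|\lessapprox\beta^{-1-2/d+c_2}\sigma_0.
\end{equation}

By \eqref{key}, \eqref{basic} and $\Lambda^2\ge\beta$,
\[
|X|\lessapprox\beta^{-1-2/d}(s/\beta)^{\theta-1/d}\sigma_0.
\]
This settles the case $s\le\beta^{1+c_1}$. Otherwise $H\lesssim\beta^{-2/d-c_1}$. In that case \eqref{key} again gives \eqref{gain} if $\alpha\le\beta^{2dc_1}$, or if $H\le\beta^{-2/d+c_1}$.

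So assume that $\alpha>\beta^{2dc_1}$ and $H>\beta^{-2/d+c_1}$. Take one of the chosen tiles $T$, belonging to a cell $\tau$, and let $K=\beta^{-1/(4d)}$. By \eqref{gauss}, the frequencies with $\nabla\phi\in v_\tau+KV_\tau$ contribute to $F$ at most
\[
CK^d\beta^{-1}H^{-d}\lesssim\beta^{3/4-dc_1}\ll\Lambda.
\]
Apply Lemma \ref{flux} on $T^*$ to the other frequencies. This gives $\alpha|X|\Lambda^2\lessapprox H\sigma_0/K$. Since $\frac1{4d}-2dc_1-c_1\ge c_1\ge c_2$, we obtain \eqref{gain}.

Finally, sum \eqref{small} and \eqref{gain} over the classes, using $\sum\sigma_0\le1$, and then over $\beta$. The thresholds $\beta_0^{1/2-2\eps}\beta^\eps$ add up to $O(\beta_0^{1/2-\eps})$. For small $\eps$ and $\kappa$ we get
\[
\big|\{|Ef|>C\beta_0^{1/2-\eps}\}\big|\lesssim\beta_0^{-1-2/d+c_2/2}.
\]
This is \eqref{goal} with
\[
q_d=\frac{1+2/d-c_2/2}{1/2-\eps}.
\]
As $c_2$ does not depend on $\eps$, we can choose $\eps$ so that $q_d<2+4/d$. The proof of Theorem \ref{main} is complete.

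\section{Application to dispersive equations}

The case $p=2$ of Theorem \ref{main} and Plancherel's theorem give a Strichartz estimate that is uniform in the dispersion relation. Here $D=(2\pi i)^{-1}\nabla$.

\begin{cor}
Let $\phi$ be a split convex function on $\R^d$, $d\ge2$. Then
\[
\big\|\varrho(D)^{1/2}e^{2\pi it\phi(D)}u_0\big\|_{L^{2(d+2)/d}(\R^{d+1})}\le C_d\|u_0\|_{L^2(\R^d)}.
\]
If $\det D^2\phi\ge1$ almost everywhere on the spectrum of $u_0$, the same estimate holds without the factor $\varrho(D)^{1/2}$.
\end{cor}

In the second statement, no lower bound on the individual eigenvalues of $D^2\phi$ is required, and nothing is assumed about $\phi$ off the spectrum of $u_0$ except that it is split and convex.

\end{document}
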